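\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R}
\newcommand{\cn}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\la}[1]{\mathfrak{#1}}
\newcommand{\SLR}[1]{\mathbf{SL}_{#1}(\rn)}
\newcommand{\SLC}[1]{\mathbf{SL}_{#1}(\cn)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\SUS}[1]{\mathbf{SU}^*(#1)}
\newcommand{\Sp}[1]{\mathbf{Sp}(#1)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Harmonic morphisms by a single rotation]
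{Harmonic morphisms from symmetric spaces\\ by a single rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Gudmundsson and
Svensson on complex-valued harmonic morphisms from $\SLR n/\SO n$,
$\SUS{2n}/\Sp n$, their compact duals and the symmetric spaces of type
IV. We recover all of their explicit solutions without differentiating
any of them. The maps are equivariant, and one rotation about one point
forces both defining equations to hold. The same argument also proves
Burstall's extension of the existence result to all irreducible
Riemannian symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}

A complex-valued function on a Riemannian manifold is a {\it harmonic
morphism} precisely when it is harmonic and its gradient is isotropic.
The regular fibres of such a function are {\it minimal submanifolds} of
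codimension two. As two equations are imposed on one unknown,
non-constant solutions need not exist, even locally, see \cite{BW}. For
symmetric spaces the following was predicted, see \cite{GS3}.

\begin{conjecture}\label{conj}
Every point of an irreducible Riemannian symmetric space $M$, of
dimension at least $2$, has a neighbourhood carrying a non-constant
complex-valued harmonic morphism. When $M$ is of non-compact type, one
exists on all of $M$.
\end{conjecture}

Our subject is the main result of Gudmundsson and Svensson in \cite{GS3}.

\begin{theorem}\cite{GS3}\label{theo:main}
Conjecture \ref{conj} holds for
$$\SLR n/\SO n,\quad \SUS{2n}/\Sp n,\quad \SU n/\SO n,\quad
\SU{2n}/\Sp n,$$
where $n\ge 2$, and for every Riemannian symmetric space of type IV.
\end{theorem}

For the matrix spaces, the original proof calculates the two equations
in explicit orthonormal bases. For type IV it uses the cosymplectic
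geometry of flag manifolds, a duality argument from \cite{GS2}, highest
weight representations and the Bruhat decomposition. Later Gudmundsson
and Svensson \cite{GS4} reached all spaces but $G_2/\SO 4$ and its dual,
and Burstall \cite{Bur} completed the proof of the conjecture. These two
papers give the shortest route to Theorem \ref{theo:main} known to us.
They identify $M$ with a solvable group $NA$ and obtain tension fields
or mean curvatures from the Koszul formula. In \cite{Bur} the outcome
vanishes by an identity for a sum over restricted roots.

Here we replace all of these calculations by one observation. If an
isometry fixes a point and multiplies a function $\phi$ by $i$, then at
that point it multiplies the Laplacian of $\phi$ by $i$ and the square of
its gradient by $-1$. Hence both vanish there, and equivariance carries
this to all other points. This is Lemma \ref{lemm:rot}. In each case it
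only remains to name a transitive group and one of its elements.

We obtain Theorem \ref{theo:main} in the explicit form given in
\cite{GS3}, namely as Theorems \ref{theo:real}, \ref{theo:quat},
\ref{theo:real-dual}, \ref{theo:quat-dual} and \ref{theo:IV} below.
Appendix \ref{app}, which is not needed for this, derives the whole of
Conjecture \ref{conj} from the same lemma.

The maps we use are due to the authors of \cite{GS3}, \cite{GS4} and
\cite{Bur}, and the passage to the compact duals is the duality principle
of \cite{GS1}. What we contribute is the proof that these maps are
harmonic morphisms. The idea that symmetry alone can force an equation is
an old one, see \cite{Pal}. It is applied to harmonic maps in \cite{AFT}
and to minimal hypersurfaces in \cite{CH}. We are not aware of an earlier
use of it in this existence problem.

Manifolds and maps are assumed to be smooth. The standard facts on Lie
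groups and symmetric spaces that we use can be found in \cite{Hel} and
\cite{Kna}.

\section{Harmonic morphisms}

Let $(M,g)$ be a Riemannian manifold and $\tau$ be its Laplacian. For
functions $\phi,\psi:M\to\cn$ we write
$$\kappa(\phi,\psi)=g(\grad\phi,\grad\psi),$$
with $g$ extended complex bilinearly. By definition, a harmonic morphism
pulls local harmonic functions back to local harmonic functions. By the
theorem of Fuglede and Ishihara \cite{Fug,Ish}, a function $\phi:M\to\cn$
has this property if and only if $\tau(\phi)=\kappa(\phi,\phi)=0$.

\begin{definition}
A set $\F$ of functions $M\to\cn$ is an {\it orthogonal harmonic family}
if $\tau(\phi)=\kappa(\phi,\psi)=0$ whenever $\phi,\psi\in\F$. In
particular, its members are harmonic morphisms.
\end{definition}

Both operators commute with isometries: if $p:M\to M$ is one, then
\begin{equation}\label{eq:nat}
\tau(\phi\circ p)=\tau(\phi)\circ p,\qquad
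\kappa(\phi\circ p,\psi\circ p)=\kappa(\phi,\psi)\circ p.
\end{equation}

\begin{lemma}\label{lemm:rot}
Let a group $P$ act transitively on $M$ by isometries, and on an open
subset $D$ of $\cn^d$ by holomorphic maps. Let $\Phi:M\to D$ be
$P$-equivariant. Suppose that some $t\in P$ fixes a point $o\in M$ and
acts on $D$ by
$$(w_1,\dots,w_d)\mapsto(\zeta_1w_1,\dots,\zeta_dw_d),\qquad
\operatorname{Im}\zeta_j>0\ \text{ for all } j.$$
Then $\F=\{F\circ\Phi\ |\ F:D\to\cn\text{ holomorphic}\}$ is an
orthogonal harmonic family on $M$.
\end{lemma}

\begin{proof}
The components of $\Phi$ satisfy $\phi_j\circ t=\zeta_j\phi_j$. Since $t$
fixes $o$, equation \eqref{eq:nat} gives
$$\tau(\phi_j)(o)=\zeta_j\,\tau(\phi_j)(o),\qquad
\kappa(\phi_j,\phi_k)(o)=\zeta_j\zeta_k\,\kappa(\phi_j,\phi_k)(o).$$
Neither $\zeta_j$ nor $\zeta_j\zeta_k$ equals $1$, so all these numbers
are zero. For holomorphic $F$ and $H$ the chain rule reads
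\begin{gather*}
\tau(F\circ\Phi)=\sum_j F_j\,\tau(\phi_j)
+\sum_{j,k}F_{jk}\,\kappa(\phi_j,\phi_k),\\
\kappa(F\circ\Phi,H\circ\Phi)=\sum_{j,k}F_jH_k\,\kappa(\phi_j,\phi_k),
\end{gather*}
where the subscripts on $F,H$ denote partial derivatives taken at $\Phi$.
Thus $\tau(\phi)$ and $\kappa(\phi,\psi)$ vanish at $o$ for all
$\phi,\psi\in\F$. If $p\in P$, then $F\circ\Phi\circ p=(F\circ
p)\circ\Phi$, so $\F$ is stable under composition with $p$. By
\eqref{eq:nat} they therefore vanish at $p\cdot o$, which is an arbitrary
point of $M$.
\end{proof}

\section{Symmetric spaces}

This section is only needed for the compact spaces. Let $G^\cn$ be a
connected complex semisimple Lie group and $\la g=\la k\oplus\la p$ be a
Cartan decomposition of a real form of its Lie algebra. Denote by $G$,
$U$ and $K$ the connected subgroups with Lie algebras $\la g$,
$\la k\oplus i\la p$ and $\la k$. Then $U/K$ is the compact dual of
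$G/K$. We identify functions on these spaces with right $K$-invariant
functions on $G$ and $U$.

Let $\B$ be an orthonormal basis of $\la p$. The curves
$s\mapsto x\exp(sZ)K$ with $Z\in\la p$ are geodesics, so on $G/K$
\begin{equation}\label{eq:sum}
\tau(\phi)=\sum_{Z\in\B}Z^2(\phi),\qquad
\kappa(\phi,\psi)=\sum_{Z\in\B}Z(\phi)Z(\psi).
\end{equation}
On $U/K$ the same formulae hold with $iZ$ in place of $Z$. We include the
proof of the duality principle in the form that we need.

\begin{proposition}\cite{GS1}\label{prop:dual}
Let finitely many holomorphic functions, defined near the identity of
$G^\cn$, restrict to an orthogonal harmonic family near the base point of
$G/K$. Their analytic continuations along a common path ending at
$x\in U$, when they exist, restrict to an orthogonal harmonic family near
$xK$ in $U/K$. Non-constant members remain non-constant.
\end{proposition}

\begin{proof}
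A holomorphic germ at a point of $G$ or $U$ is determined by its
restriction to that real form. This gives the last claim. For members
$\phi,\psi$ of the family, the functions $Y(\phi)$ with $Y\in\la k$ and
the two sums in \eqref{eq:sum} are holomorphic and vanish on $G$. So they
vanish identically, and so do their continuations. Hence the continued
functions are locally right $K$-invariant. As $(iZ)(\phi)=i\,Z(\phi)$ for
holomorphic $\phi$, the two sums restrict on $U/K$ to $-\tau(\phi)$ and
$-\kappa(\phi,\psi)$.
\end{proof}

\section{The symmetric space $\SLR n/\SO n$}

We realize this space as the set of matrices $S=[s_{kl}]=xx^t$ with
$x\in\SLR n$. An element $g\in\SLR n$ acts by the isometry
$S\mapsto gSg^t$.

\begin{theorem}\label{theo:real}
For $k\neq l$, the function
$$z=\frac{s_{kl}+i\sqrt{s_{kk}s_{ll}-s_{kl}^2}}{s_{ll}}$$
is a harmonic morphism from $\SLR n/\SO n$ onto the upper half-plane.
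\end{theorem}

\begin{proof}
After reordering the basis of $\rn^n$ we have $(k,l)=(1,2)$. Let $P$ be
the group of all
$$x=\begin{pmatrix}x'&0\\ *&*\end{pmatrix}\in\SLR n,\qquad
x'=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\quad ad-bc>0.$$
It acts transitively on the upper half-plane through the M\"obius maps
$x'$. It is also transitive on $\SLR n/\SO n$, since every $S$ equals
$xx^t$ for a lower triangular $x$ with positive diagonal. For $x\in P$ the
upper left block of $xx^t$ is $x'(x')^t$, so
$$z(xx^t)=\frac{ac+bd+i(ad-bc)}{c^2+d^2}=\frac{ai+b}{ci+d}=x'(i).$$
Hence $z$ is equivariant and onto. The rotation $t=\diag(t',I_{n-2})$ with
$$t'=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}$$
fixes $S=I_n$ and multiplies the disc coordinate $w=(z-i)/(z+i)$ by $i$.
Now apply Lemma \ref{lemm:rot}, with $D$ the unit disc.
\end{proof}

\section{The symmetric space $\SUS{2n}/\Sp n$}

Recall that
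$$\SUS{2n}=\{x\in\SLC{2n}\ |\ xJ=J\bar x\},\qquad
J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix},$$
and that $\Sp n$ consists of its unitary elements. We realize the
quotient as the set of matrices $S=[s_{kl}]=xx^*$ with $x\in\SUS{2n}$.
The group acts by the isometries $S\mapsto gSg^*$.

\begin{theorem}\label{theo:quat}
For each $1\le l\le n$, the functions $s_{kl}/s_{ll}$ with
$1\le k\le 2n$ and $k\neq l$ form an orthogonal harmonic family on the
whole of $\SUS{2n}/\Sp n$. Those with $k\le n$ are non-constant.
\end{theorem}

\begin{proof}
Let $e$ be the $l$-th standard column vector. Our functions are the
coordinates of the map
$$\Phi(S)=\frac{Se}{e^*Se}$$
into the hyperplane $D=\{v\in\cn^{2n}\ |\ v_l=1\}\cong\cn^{2n-1}$. Let $P$
be the group of those $g\in\SUS{2n}$ with $e^*g=\mu(g)e^*$ for some
scalar $\mu(g)$. It acts on $D$ by $v\mapsto\mu(g)^{-1}gv$, and
$$\Phi(gSg^*)=\mu(g)^{-1}g\,\Phi(S)\qquad(g\in P).$$
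The group $\Sp n$ is transitive on the unit sphere of $\cn^{2n}$. So for
each $x\in\SUS{2n}$ there is a $u\in\Sp n$ such that $e^*xu$ is a multiple
of $e^*$, that is, $xu\in P$. Thus $P$ is transitive on the quotient.

Put $\zeta=e^{i\pi/4}$. Let $t\in P\cap\Sp n$ be diagonal, with
$\zeta^{-1}$ in place $l$, with $\zeta$ in place $n+l$ and with $1$
elsewhere. It fixes $S=I_{2n}$ and acts on $D$ by $v\mapsto\zeta tv$. This
multiplies $v_{n+l}$ by $i$ and the remaining coordinates $v_k$,
$k\ne l$, by $\zeta$. Hence Lemma \ref{lemm:rot} applies.

Finally, let $k\le n$ and let $E_{kl}$ be the $n\times n$ matrix unit.
Then $s_{kl}/s_{ll}$ takes any given value $c$ at
$x=\diag(I_n+cE_{kl},I_n+\bar cE_{kl})$.
\end{proof}

\section{The compact dual cases}

We now continue the solutions of the last two sections analytically. In
both proofs we use that the complement of a proper analytic subset of a
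connected complex manifold is connected.

\begin{theorem}\label{theo:real-dual}
For $x\in\SU n$ write $xx^t=[s_{kl}]$. Fix $k\ne l$ and put
$\delta=s_{kk}s_{ll}-s_{kl}^2$. Then
$$(s_{kl}+i\sqrt\delta)/s_{ll}$$
is a non-constant harmonic morphism on every non-empty open subset of
$\SU n/\SO n$ on which $s_{ll}\delta\neq0$ and a continuous square root of
$\delta$ has been chosen.
\end{theorem}

\begin{proof}
The formula defines a two-valued holomorphic function on the connected
set $\{x\in\SLC n\ |\ s_{ll}\delta\ne0\}$. Each of its germs is a
continuation of one of the two germs at the identity. On $\SLR n$ these
restrict to the harmonic morphism $z$ of Theorem \ref{theo:real} and to
its conjugate $\bar z$, which is one as well. The claim follows from
Proposition \ref{prop:dual}.
\end{proof}

\begin{theorem}\label{theo:quat-dual}
For $x\in\SU{2n}$ write $xJ^tx^tJ=[s_{kl}]$. For each $1\le l\le n$, the
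functions $s_{kl}/s_{ll}$ with $k\neq l$ form an orthogonal harmonic
family on the open subset $\{s_{ll}\ne0\}$ of $\SU{2n}/\Sp n$. Those with
$k\le n$ are non-constant.
\end{theorem}

\begin{proof}
These functions are right $\Sp n$-invariant and holomorphic on the
connected set $\{x\in\SLC{2n}\ |\ s_{ll}\neq0\}$. On $\SUS{2n}$ we have
$J^tx^tJ=x^*$, so there they are the functions of Theorem
\ref{theo:quat}. Apply Proposition \ref{prop:dual}.
\end{proof}

In both theorems the domain can be taken to contain the base point. By
composing with isometries we get solutions around every point.

\section{Symmetric spaces of type IV}

Let $G$ be a compact connected semisimple Lie group, $G^\cn$ its
complexification and $\sigma$ the conjugation of $G^\cn$ fixing $G$. The
spaces of type IV are the quotients $G^\cn/G$ with $G$ simple. Choose a
maximal torus $T$ of $G$, with Lie algebra $\la t$, and a system of
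positive roots. Let $N_\pm$ be the connected subgroups with Lie algebras
$\la n_\pm=\sum_{\alpha>0}\la g_{\pm\alpha}$, and put
$$A=\exp(i\la t),\qquad B=N_+AT,\qquad B_-=N_-AT.$$
Then $\sigma$ inverts the elements of $A$ and interchanges $N_+$ with
$N_-$ and $B$ with $B_-$. We have the Iwasawa decomposition
$G^\cn=N_-AG$. The {\it big cell} $D=N_-B/B$ of $G^\cn/B$ is biholomorphic
to the complex vector space $\la n_-$, by $X\mapsto\exp(X)B$.

\begin{theorem}\label{theo:IV}
The map $\Phi(gG)=g\sigma(g)^{-1}B$ takes $G^\cn/G$ onto the big cell
$D$. The functions $F\circ\Phi$, with $F:D\to\cn$ holomorphic, form an
orthogonal harmonic family on $G^\cn/G$. In particular, each non-constant
$F$ gives a non-constant, globally defined harmonic morphism.
\end{theorem}

\begin{proof}
For $\nu\in N_-$ and $a\in A$ we have
$$\Phi(\nu aG)=\nu a^2\sigma(\nu)^{-1}B=\nu B,$$
so the image of $\Phi$ is $D$. The group $P=B_-$ is transitive on
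$G^\cn/G$ and acts holomorphically on $D$. Since $\sigma(B_-)=B$, the map
$\Phi$ is $P$-equivariant.

Take a small $Y$ in a suitable open Weyl chamber of $\la t$, so that
$0<i\alpha(Y)<\pi$ for all $\alpha>0$. Then $t=\exp Y$ fixes the base
point and acts on $D\cong\la n_-$ by $\Ad_t$. It multiplies
$\la g_{-\alpha}$ by $e^{-\alpha(Y)}$, whose imaginary part is positive.
Hence Lemma \ref{lemm:rot} applies.
\end{proof}

This completes the proof of Theorem \ref{theo:main}.

\appendix
\section{}\label{app}

Here we show that Lemma \ref{lemm:rot} also gives the general existence
theorem. The maps in the two cases below are those of
\cite[Example 12.2]{GS4} and \cite{Bur}, respectively.

\begin{theorem}\cite{GS4,Bur}
Conjecture \ref{conj} is true.
\end{theorem}

\begin{proof}
Harmonic functions on a symmetric space are real analytic, so their lifts
extend holomorphically near the identity of $G^\cn$. By Proposition
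\ref{prop:dual}, with a constant path, it is thus enough to treat
$M=G/K$ of non-compact type. We take $G$ to be the identity component of
the isometry group. Let $\theta$ be the Cartan involution, $G=NAK$ an
Iwasawa decomposition and $\la m$ the centralizer of $\la a$ in $\la k$.

\smallskip
{\it The case $\la m\neq0$.} Choose a non-zero $Y\in\la m$. The derivation
$\ad_Y$ is skew-symmetric, preserves $\la n$ and commutes with $\theta$
and $\ad\la a$. It is non-zero on $\la n/[\la n,\la n]$. Otherwise it
would annihilate the orthogonal complement of $[\la n,\la n]$ in $\la n$,
which generates $\la n$. It would then annihilate
$\la n+\theta\la n+\la a\supset\la p$, whereas $\la k$ acts faithfully on
$\la p$.

The Abelian algebra $\la a+\rn Y$ therefore has a common eigenvector,
among the real-linear maps $\la n/[\la n,\la n]\to\cn$, on which $Y$ has a
non-zero imaginary eigenvalue. This integrates to a non-trivial
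homomorphism $\xi:N\to(\cn,+)$ with
$$\xi(c\nu c^{-1})=\chi(c)\xi(\nu)\qquad(\nu\in N,\ c\in L),$$
where $\chi$ is a character of $L=A\exp(\rn Y)$. Put
$\Phi(\nu aK)=\xi(\nu)$. This non-constant map is equivariant for the
transitive group $P=NL$, where $\nu c$ acts on $\cn$ by
$w\mapsto\xi(\nu)+\chi(c)w$. Some $t\in\exp(\rn Y)\subset K$ has
$\chi(t)=i$, so Lemma \ref{lemm:rot} applies.

\smallskip
{\it The case $\la m=0$.} Now $\la a$ is a Cartan subalgebra and $\la g$
is split. For a simple root $\alpha$, the subalgebra
$\la q=\la g_{-\alpha}+\la a+\la n$ has the ideal
$$\la r=\ker\alpha+\sum_{\beta>0,\ \beta\ne\alpha}\la g_\beta.$$
For a suitable $X\in\la g_\alpha$ there is an isomorphism
$\la q/\la r\cong\la{sl}_2(\rn)$ with $X\mapsto E_{12}$ and
$\theta X\mapsto-E_{21}$. Let $P$ be the connected subgroup of $G$ with
Lie algebra $\la q$. Its adjoint action on $\la q/\la r$ defines an
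epimorphism $\rho:P\to\mathbf{PSL}_2(\rn)$.

As $P$ contains $NA$, it is transitive on $M$. The stabilizer $P\cap K$ is
connected, because $M$ is simply connected, and its Lie algebra is
$\rn(X+\theta X)$. Hence $\rho(P\cap K)$ is the group of rotations of the
upper half-plane about $i$. Thus $\Phi(gK)=\rho(g)(i)$, for $g\in P$, is a
well-defined equivariant map onto the half-plane. Some $t\in P\cap K$
multiplies the disc coordinate by $i$, and Lemma \ref{lemm:rot} applies as
in Theorem \ref{theo:real}.
\end{proof}

\end{document}
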